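\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathcal L}
\newcommand{\bt}{\mathbf t}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Repeated changes of stability in a trap]{Repeated changes of stability for ground states of the nonlinear Schr\"odinger equation in a general trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the focusing Schr\"odinger equation on $\R^n$ with dispersion $(-\Delta)^s$, $0<s\le 1$, a radial increasing trap and a power nonlinearity. Stanislavova and Stefanov conjectured that, for mass-supercritical powers, the ground states are stable below one critical frequency and unstable above it. We prove that this picture is correct at both ends of the frequency range, for every trap, and that it can fail in between.

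For every $k$ we construct smooth traps whose ground states regain and lose stability at least $k$ times. The construction covers the cubic equation in $\R^3$, all supercritical powers when $n\ge 4s$, and powers near the mass-critical one when $n\ge 2s$. We also show that, in a general trap, neither the ground states of given frequency nor the energy minimizers of given mass need be unique. No well-posedness assumption is used.
\end{abstract}

\maketitle

\section{Introduction}
A trap stabilizes small solitary waves of a focusing Schr\"odinger equation, while very concentrated waves hardly feel it. When the free waves are unstable, stability must therefore be lost as the frequency grows. This paper asks whether it is lost only once.

\subsection{The model}
Let $n\ge1$, $0<s\le1$ and $A=(-\Delta)^s$. We study
\begin{equation}\label{nls}
iu_t+Au+V(x)u-|u|^{p-1}u=0,\qquad x\in\R^n,\quad 1<p<p^*.
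\end{equation}
Here $p^*=\frac{n+2s}{n-2s}$ if $n>2s$, and $p^*=\infty$ otherwise. The mass-critical power is $p_c=1+\frac{4s}{n}$.

\begin{definition}
A \emph{trap} is a radial $C^1$ function $V$ with $V'(r)>0$ for $r>0$, which tends to $+\infty$ and grows at most polynomially.
\end{definition}

This is the class of \cite{SS}. The normalization $V\ge0$ made there is achieved by adding a constant, which only shifts the frequencies.

We write $\|\cdot\|_r$ for the $L^r$ norm and $\|\cdot\|=\|\cdot\|_2$. The energy space $X=\{u\in H^s:\int|V||u|^2<\infty\}$ embeds compactly in $L^2\cap L^{p+1}$. The mass and the energy are
\[
M(u)=\|u\|^2,\qquad E(u)=\frac12\|A^{1/2}u\|^2+\frac12\int V|u|^2-\frac1{p+1}\|u\|_{p+1}^{p+1}.
\]
Let $\sigma_0$ be the lowest eigenvalue of $H=A+V$. A standing wave $e^{-i\om t}\phi$ with $\phi>0$ has a profile solving
\begin{equation}\label{prof}
A\phi+V\phi+\om\phi=\phi^p,\qquad \om>-\sigma_0 .
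\end{equation}
We call $\phi$ a \emph{ground state} if it minimizes the action $S_\om=E+\frac\om2M$ among the nonzero solutions of \eqref{prof}.

Uniqueness for the Cauchy problem in $X$ is not known in this generality, so we work with all weak solutions. A \emph{weak solution} is a weakly continuous map $u:[0,T)\to X$ that solves \eqref{nls} in $X^*$ and satisfies
\[
M(u(t))=M(u(0)),\qquad E(u(t))\le E(u(0)).
\]
Every datum in $X$ has a weak solution, which can be continued as long as it stays bounded in $X$; see the Appendix.

\begin{definition}
Let $\mathcal N_\eps=\{v:\inf_\vartheta\|v-e^{i\vartheta}\phi\|_X<\eps\}$. The wave $\phi$ is \emph{stable} if, for each $\eps>0$, all weak solutions starting close enough to $\phi$ remain in $\mathcal N_\eps$. It is \emph{unstable} if, for some $\eps>0$, there are data arbitrarily close to $\phi$ from which every maximal weak solution leaves $\mathcal N_\eps$.
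\end{definition}

\subsection{The single threshold conjecture}
Let $p_c<p<p^*$. For $s=1$ and a class of potentials including $|x|^2$, Fukuizumi and Ohta \cite{FO1,FO2} proved stability for $\om$ near $-\sigma_0$ and instability for large $\om$. For $V=|x|^2$, Ohta \cite{Oh} showed that the latter occurs by blow-up.

Stanislavova and Stefanov \cite{SS} treated all $s\in(0,1]$ and all traps in the range $p<p_c$. They constructed energy minimizers of prescribed mass and proved their non-degeneracy and, assuming well-posedness, their stability. They raised three further questions.
\begin{enumerate}
\item For $p>p_c$, is there a single frequency separating stable from unstable waves? They conjectured so for the harmonic oscillator \cite[Conjecture 1]{SS}. In the remarks after their Theorem 2 they extended the conjecture to general $s$ and $V$.
\item In that general setting, what happens for $\om$ near $-\sigma_0$ and for large $\om$?
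\item Is the wave unique, as a solution of \eqref{prof} and as a constrained minimizer?
\end{enumerate}

For $V=|x|^2$ and $s<1$, uniqueness of ground states was obtained in \cite{Gou,HS}. A single turning point is also expected in a ball \cite{NTV},  and for double-power nonlinearities \cite{LR}; see \cite{Luo} for recent progress on the latter. Oscillating branches occur in the harmonic trap when $p>p^*$ \cite{BFPS}, and non-unique minimizers occur on metric graphs \cite{DST0}. We know of no earlier example of more than one change of stability for \eqref{nls} with a radial increasing trap and $p<p^*$.

\subsection{Main results}
The first theorem disproves the conjecture for general traps. For intervals, $I<J$ means that $I$ lies to the left of $J$.

\begin{theorem}\label{T1}
Let $k\ge1$ and $p_c<p<p^*$. Assume one of the following:
\begin{itemize}
\item[(a)] $n>2s$ and $(4s-n)p<n$, which holds for every $p$ if $n\ge4s$;
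\item[(b)] $n=3$, $s=1$, $p=3$;
\item[(c)] $n\ge2s$ and $p-p_c$ is small enough, depending on $n,s$, and also on $k$ if $n=2s$.
\end{itemize}
Then there are a trap $V$, with $V-|x|^2$ a Schwartz function, and nonempty open intervals
\[
I_0<J_1<I_1<\dots<J_k<I_k
\]
with the following properties. For $\om\in I_0\cup\dots\cup I_k$, every ground state is unstable. For $\om\in J_1\cup\dots\cup J_k$, the ground state is unique and stable.
\end{theorem}

At the two ends of the frequency range, every trap behaves as conjectured.

\begin{theorem}\label{T2}
Let $V$ be a trap and $p_c<p<p^*$. For $\om$ close to $-\sigma_0$, the ground state is unique and stable. For large $\om$, every ground state is unstable.
\end{theorem}

Both parts of the uniqueness question have a negative answer in general.

\begin{theorem}\label{T3}
\begin{itemize}
\item[(i)] If $n>4s$ and $1<p<p^*$, there are a smooth trap and a frequency with two different ground states.
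\item[(ii)] Let $1<p<p_c$. Assume that $n>4s$, or that $n>2s$ and $p$ is close to $p_c$. Then there are a smooth trap and $\lambda>0$ such that $E$ has two different positive minimizers on $\{M=\lambda\}$.
\end{itemize}
\end{theorem}

{\bf Remarks:}
\begin{itemize}
\item Theorem \ref{T1} gives counterexamples for every $s\in(0,1]$ in every dimension $n\ge2$, and for $s\le\frac12$ on the line. For the Laplacian, it covers all supercritical powers if $n\ge4$, and $\frac73<p\le3$ if $n=3$. Case (b) is the attractive Gross--Pitaevskii equation.
\item If $n>2s$, the proof allows $V-|x|^2$ to be arbitrarily small in $L^1$.
\item We do not decide the conjecture for $V=|x|^2$ itself. We also leave open the line with $s>\frac12$, and the powers not listed above when $2s\le n<4s$.
\end{itemize}

The traps are made of narrow wells, each too shallow to bind a state. At frequencies far from the scale of a well, the ground state resembles the unstable free soliton. At the scale of the well, stability can return. To detect this, we compare the least action at just three frequencies. In cases (a) and (b), the wells are close to a coupling constant threshold in the sense of \cite{KS}.

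Section \ref{s2} collects facts about the least action and proves a convergence lemma. Section \ref{s3} adapts the classical stability criteria to weak solutions and proves Theorem \ref{T2}. Theorem \ref{T1} is proved in Section \ref{s4}, and Theorem \ref{T3} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{The least action}
Let $U$ be continuous, radial, non-decreasing and of at most polynomial growth; it may be bounded. For $\om>-\inf\operatorname{spec}(A+U)$, put
\begin{gather*}
q_{U,\om}(u)=\|A^{1/2}u\|^2+\int(U+\om)|u|^2,\qquad
C_U(\om)=\inf_{u\ne0}\frac{q_{U,\om}(u)}{\|u\|_{p+1}^2},\\
d_U(\om)=c_p\,C_U(\om)^{\frac{p+1}{p-1}},\qquad c_p=\frac{p-1}{2(p+1)} .
\end{gather*}
Call a function \emph{bell-shaped} if it is nonnegative, radial and non-increasing. Bell-shaped functions that are bounded in $H^s$ are precompact in $L^{p+1}$, since they are $O(|x|^{-n/2})$. By rearrangement, $C_U(\om)$ therefore has bell-shaped minimizers. Normalized by $\|\phi\|_{p+1}^{p-1}=C_U(\om)$, they are positive solutions of the profile equation. We call them the ground states of $(U,\om)$. They minimize $S_\om$ on the Nehari set
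\[
\{u\ne0: N_\om(u)=0\},\qquad N_\om(u)=q_{U,\om}(u)-\|u\|_{p+1}^{p+1},
\]
and the minimum is $d_U(\om)$.

For a trap, this agrees with the earlier definition. Indeed, let $u$ be a minimizer with the above normalization. Then $|u|$ is bell-shaped, because $V$ is strictly increasing. Moreover, $u$ is a constant multiple of $|u|$, because both lie in the lowest eigenspace of $H-|u|^{p-1}$. For a trap, minimizing sequences that are bounded in $L^{p+1}$ are precompact in $X$.

The function $C_U$ is concave and strictly increasing. It depends continuously on $U$ in the sup norm. It is also continuous in $p$, because H\"older's inequality makes $-\log C_U(\om)$ convex in $1/(p+1)$. We shall use four more facts.

First, let $G$ be small and bounded. Using a ground state $\phi$ as a test function gives
\begin{equation}\label{up}
d_{U+G}(\om)\le d_U(\om)+\frac12\int G\phi^2+O(\|G\|_\infty^2),
\end{equation}
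locally uniformly in $\om$. A constant $G$ is a change of frequency. Hence, at a local minimum of $d_U(\om)-\mu\om$, every ground state has mass $2\mu$.

Second, suppose that $c_p\|u\|_{p+1}^{p+1}=d_U(\om)$. Then $q_{U,\om}(u)\ge\|u\|_{p+1}^{p+1}$, so that
\begin{equation}\label{low}
E(u)\ge d_U(\om)-\frac\om2M(u).
\end{equation}

Third, let $U^\ell(x)=\ell^{2s}U(\ell x)$. The map $u\mapsto\ell^{2s/(p-1)}u(\ell\,\cdot)$ sends the ground states of $(U,\ell^{-2s}\om)$ onto those of $(U^\ell,\om)$, and
\begin{equation}\label{scal}
d_U(\ell^{-2s}\om)=\ell^{-2s\theta}d_{U^\ell}(\om),\qquad\theta=\frac{p+1}{p-1}-\frac n{2s}.
\end{equation}
In particular $d_0(\om)=d_0(1)\om^\theta$. Here $\theta>0$, and $\theta-1$ has the sign of $p_c-p$.

Fourth, the operator $\cl_+=A+U+\om-p\phi^{p-1}$ satisfies $\cl_+\phi=-(p-1)\phi^p$. By minimality, $\cl_+\ge0$ on $\{\phi^p\}^\perp$.

\subsection{Descent directions}
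A \emph{descent direction} for $\phi$ is a real function $y$ in the energy space with
\[
\dpr y\phi=0,\qquad \dpr{\cl_+y}y<0 .
\]
Along a $C^1$ curve of ground states $\phi_\om$, we have $d_U'=\frac12M(\phi_\om)$, and $w=\partial_\om\phi_\om$ solves $\cl_+w=-\phi_\om$. Suppose that $d_U''=\dpr w{\phi_\om}<0$. Then $y=w-d_U''\phi_\om/M(\phi_\om)$ is a descent direction, because
\[
\dpr{\cl_+y}y=d_U''+\Big(\frac{d_U''}{M(\phi_\om)}\Big)^2\dpr{\cl_+\phi_\om}{\phi_\om}<0.
\]

For $U=0$ and $\om>0$, the ground state $Q_\om$ is unique, and $\cl_+$ has no radial kernel. This is proved in \cite{FL,FLS} for $s<1$; see \cite{Kw,We} for $s=1$. By the implicit function theorem, $\om\mapsto Q_\om$ is $C^1$. Since $d_0''<0$ for $p>p_c$, every $Q_\om$ then has a descent direction.

\subsection{Narrow wells}
A \emph{well} is a bell-shaped function $W\in C_c^\infty(\R^n)$, possibly zero. We write $W_\ell(x)=\ell^{-2s}W(x/\ell)$.

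\begin{lemma}\label{conv}
Let $W$ be a well and let $\om_j\to\om>0$. Let $V_j=-W-Z_j+Y_j$ be potentials as in Section 2.1. Assume that $Z_j\ge0$, $\|Z_j\|_1\to0$, $Y_j\to0$ locally uniformly, and $\inf Y_j\to0$. Assume also that, for some $\kappa<1$,
\begin{equation}\label{coer}
\int(W+Z_j)|u|^2\le\kappa\, q_{0,\om}(u)\qquad\text{for all } j \text{ and all } u\in H^s.
\end{equation}
Then the following hold.
\begin{enumerate}
\item $d_{V_j}(\om_j)\to d_{-W}(\om)$.
\item Any sequence of ground states of $(V_j,\om_j)$ has a subsequence converging in $H^s$ to a ground state of $(-W,\om)$.
\item If every ground state of $(-W,\om)$ has a descent direction, then so does every ground state of $(V_j,\om_j)$ for large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q_j=q_{V_j,\om_j}$, $q=q_{-W,\om}$ and $C=C_{-W}(\om)$. For large $j$ we have $q_j\ge c\|\cdot\|_{H^s}^2$. For $f\in C_c^\infty$ we have $q_j(f)\to q(f)$, so $\limsup C_{V_j}(\om_j)\le C$.

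Let $v_j$ be bell-shaped minimizers with $\|v_j\|_{p+1}=1$. Along a subsequence, $v_j\to v$ weakly in $H^s$ and strongly in $L^{p+1}$, and $q_j(v_j)\to C'\le C$. By \eqref{coer},
\[
\Big|\int Z_jv_jf\Big|^2\le\int Z_jv_j^2\int Z_jf^2\to0 .
\]
Thus $q_j(v_j,f)\to q(v,f)$, and
\[
c\limsup\|v_j-f\|_{H^s}^2\le\lim q_j(v_j-f)=C'-q(v)+q(v-f).
\]
Let $f\to v$ in $H^s$. Since $q(v)\ge C\ge C'$, we obtain $C'=C=q(v)$ and $v_j\to v$ in $H^s$. This proves (1) and (2).

For (3), suppose that ground states $\phi_j$ converge to $\phi$. By density, $\phi$ has a descent direction $y\in C_c^\infty$. Fix $f\in C_c^\infty$ with $\dpr f\phi\ne0$. Then $y_j=y-f\dpr y{\phi_j}/\dpr f{\phi_j}$ is orthogonal to $\phi_j$, and the corresponding quadratic form converges to $\dpr{\cl_+y}y<0$.
\end{proof}

Let $n>2s$. By Sobolev's inequality and Rellich's theorem, $K_W=A^{-1/2}WA^{-1/2}$ is compact on $L^2$. Its norm is the best constant in $\int W|u|^2\le\kappa\|A^{1/2}u\|^2$. We call the well \emph{subcritical} if $\|K_W\|<1$, and \emph{critical} if $\|K_W\|=1$.

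\begin{lemma}\label{sum}
Let $n>2s$. If $\ell_{i+1}/\ell_i\to0$ for $1\le i<k$, then
\[
\limsup\|K_{W_{\ell_1}}+\dots+K_{W_{\ell_k}}\|\le\|K_W\|.
\]
\end{lemma}

\begin{proof}
The operator $K_i=K_{W_{\ell_i}}$ is conjugate to $K_W$ by a unitary dilation. Dilations tend weakly to zero as their ratio tends to $0$ or $\infty$. By compactness, $\|K_iK_{i'}\|\to0$ for $i\ne i'$. Hence $T=\sum K_i\ge0$ satisfies $T^2\le\|K_W\|\,T+o(1)$, and the claim follows.
\end{proof}

\section{Stability and instability for weak solutions}\label{s3}
In this section $V$ is a trap and $d=d_V$. The first criterion follows Shatah \cite{Sh}. The second follows Grillakis, Shatah and Strauss \cite{GSS} and Gon\c calves Ribeiro \cite{GR}. We give proofs because our solutions are only weakly continuous in $X$. By compactness, they are strongly continuous in $L^2\cap L^{p+1}$.

\subsection{Two criteria}
\begin{proposition}\label{stab}
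Suppose that $d$ is strictly convex near $\om_*$ and that the ground state $\phi$ of frequency $\om_*$ is unique. Then $\phi$ is stable.
\end{proposition}

\begin{proof}
Choose $\mu$ and $a<\om_*<b$ such that $\om_*$ is the only minimum point of $f(\om)=d(\om)-\mu\om$ on $[a,b]$. By \eqref{up}, $M(\phi)=2\mu$, and so $E(\phi)=f(\om_*)$.

Let $u_j$ be weak solutions with $u_j(0)\to\phi$. Define a continuous function $\om_j(t)$ by
\[
d(\om_j(t))=c_p\|u_j(t)\|_{p+1}^{p+1},
\]
as long as $\om_j(t)\in[a,b]$. Then $\om_j(0)\to\om_*$. By \eqref{low},
\[
f(\om_j(t))\le E(u_j(0))+\om_j(t)\big(\tfrac12M(u_j(0))-\mu\big)=f(\om_*)+o(1),
\]
uniformly in $t$. So for large $j$, $\om_j(t)$ never reaches $a$ or $b$, and $\om_j(t)\to\om_*$ uniformly in $t$.

Take any times $t_j$ and put $v_j=u_j(t_j)$. We have shown that $\|v_j\|_{p+1}\to\|\phi\|_{p+1}$. The energy inequality then gives $\limsup q_{V,\om_*}(v_j)\le q_{V,\om_*}(\phi)$. Thus $v_j$ is a minimizing sequence for $C_V(\om_*)$, and a subsequence converges in $X$ to some $e^{i\vartheta}\phi$.
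\end{proof}

\begin{proposition}\label{inst}
A ground state with a descent direction is unstable.
\end{proposition}

\begin{proof}
Let $y$ be a descent direction for $\phi$, and set
\[
Bv=\|\phi\|^{-2}\Big(y\int v\phi-\phi\int vy\Big),\qquad R_\tau=e^{\tau B}.
\]
The operator $B$ is complex linear, skew-adjoint on $L^2$, and has finite-dimensional range in $X$. Also $B\phi=y$. The functionals $S=S_\om$ and $N=N_\om$ are $C^2$ on $X$. At $\tau=0$ we have
\[
\partial_\tau^2S(R_\tau\phi)=\dpr{\cl_+y}y<0,\qquad \partial_\tau N(R_\tau\phi)=-(p-1)\dpr{\phi^p}y\ne0 .
\]
The last number is nonzero because $\cl_+\ge0$ on $\{\phi^p\}^\perp$.

By continuity and phase invariance, there are $\eps,\tau_0>0$ with the following property. For each $v\in\mathcal N_\eps$, the function $S(R_\tau v)$ is concave on $[-\tau_0,\tau_0]$, and $N(R_\tau v)$ vanishes somewhere in this interval. Put
\[
P(v)=\partial_\tau S(R_\tau v)|_{\tau=0}=\operatorname{Re}\dpr{E'(v)}{Bv}.
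\]
Since $S\ge d(\om)$ on the Nehari set, concavity gives
\begin{equation}\label{P}
d(\om)\le S(v)+\tau_0|P(v)|,\qquad v\in\mathcal N_\eps .
\end{equation}

Take $u(0)=R_\tau\phi$ with $\tau\ne0$ small, so that $S(u(0))<d(\om)$. Suppose that a maximal weak solution with this datum stays in $\mathcal N_\eps$. Then it is global. By \eqref{P}, $|P(u(t))|$ is bounded below by a positive constant. Moreover, $P(u(t))$ is continuous, since $E'(u(t))$ is weakly continuous in $X^*$ and $Bu(t)$ is continuous in $X$. So it has a fixed sign. But $u_t=iE'(u)$ gives
\[
\frac d{dt}\,\frac12\dpr{iBu}u=P(u),
\]
while $|\dpr{iBu}u|\le CM(u)$ is bounded. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
For large $\om$, rescale with $\ell=\om^{-1/(2s)}$. Apply Lemma \ref{conv} with $W=Z_j=0$ and $Y_j=V^{\ell_j}$. It shows that every ground state has a descent direction, and Proposition \ref{inst} gives instability.

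Now let $\eps=\om+\sigma_0$ be small, and let $\Psi>0$ be the normalized first eigenfunction of $H$. Write a ground state as $\eps^{1/(p-1)}v$, with $v=c\Psi+\eps z$ and $z\perp\Psi$. Then \eqref{prof} becomes
\begin{equation}\label{bif}
(H-\sigma_0)z+v-|v|^{p-1}v=0 .
\end{equation}
At $\eps=0$, this has exactly one solution $(c_0,z_0)$ with $c_0>0$, and $c_0^{p-1}\int\Psi^{p+1}=1$. The derivative of \eqref{bif} in $(c,z)$ is invertible there, since the $\Psi$-component of the $c$-derivative is $1-p$. Hence there is a locally unique $C^1$ curve of solutions $(c_\eps,z_\eps)$.

All ground states lie on this curve. Indeed, $q_{V,\om}\ge\eps\, q_{V,1-\sigma_0}$ for $\eps\le1$, and $\Psi$ is a test function, so $C_V(\om)$ is comparable to $\eps$. Thus $v$ is bounded in $X$ and bounded away from zero in $L^{p+1}$. By \eqref{bif}, $z$ is bounded in $X$, and therefore $(c,z)\to(c_0,z_0)$ as $\eps\to0$.

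The ground state is thus unique. Its mass $\eps^{2/(p-1)}\|c_\eps\Psi+\eps z_\eps\|^2$ has positive derivative for small $\eps>0$. So $d''>0$, and Proposition \ref{stab} applies. \qed

\section{Traps with many changes of stability}\label{s4}

\subsection{A well that breaks concavity}
For $p>p_c$, the free action $d_0$ is strictly concave. The key point is that a well without bound states can destroy this concavity.

\begin{proposition}\label{well}
Let $n>2s$, and assume (a), (b) or (c) of Theorem \ref{T1}. Then there is a subcritical well $W$ such that $d_{-W}$ is not concave on $(0,\infty)$.
\end{proposition}

\begin{proof}
It suffices to find a smooth bell-shaped $W$, vanishing at infinity, with $A-W\ge0$ and
\begin{equation}\label{ratio}
\frac{d_{-W}(\om_1)}{\om_1}<\frac{d_{-W}(\om_2)}{\om_2}\qquad\text{for some }0<\om_1<\om_2 .
\end{equation}
Indeed, \eqref{ratio} persists if we cut $W$ off far away and multiply it by a constant slightly less than $1$. It is also impossible for a nonnegative concave function on $(0,\infty)$.

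\emph{Case (a).} Take a critical well $W$. The operator $W^{1/2}A^{-1}W^{1/2}$ is compact, and its kernel is positive where $W>0$. Its top eigenvalue $1$ is therefore simple, and it yields $0<\psi\in\dot H^s$ with $A\psi=W\psi$. Put $g=W\psi\in L^1\cap L^2$ and $u_\om=(A+\om)^{-1}g$. Then $0\le u_\om\uparrow\psi$ as $\om\downarrow0$, so $\|u_\om\|_{p+1}\uparrow\|\psi\|_{p+1}\in(0,\infty]$. Moreover,
\begin{equation}\label{test}
q_{-W,\om}(u_\om)=\int Wu_\om(\psi-u_\om)\le\dpr g{\big(A^{-1}-(A+\om)^{-1}\big)g}.
\end{equation}
For $0\le\nu\le1$, the symbol of the last operator is at most $\om^\nu|\xi|^{-2s(1+\nu)}$. Since $\hat g\in L^2\cap L^\infty$, we get
\[
C_{-W}(\om)=O(\om^\nu)\qquad\text{for every }0<\nu<\min\Big(1,\frac{n-2s}{2s}\Big).
\]
The condition $(4s-n)p<n$ says exactly that we may take $\nu>\frac{p-1}{p+1}$. Then $d_{-W}(\om)=o(\om)$ as $\om\to0$. Since $d_{-W}(1)>0$, \eqref{ratio} follows.

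\emph{Case (b).} This is the endpoint of (a), so the constants matter. Take
\[
\psi=(1+|x|^2)^{-1/2},\qquad W=3\psi^4 .
\]
Then $-\Delta\psi=W\psi$, and so $-\Delta-W\ge0$. With $g=W\psi$, we have
\[
\int g=4\pi,\qquad\|\psi\|_4^2=\pi,\qquad\|W\|=\frac{3\pi}{\sqrt8}<3.34 .
\]
The kernel of $A^{-1}-(A+\om)^{-1}$ is $(1-e^{-\sqrt\om|x|})/(4\pi|x|)\le\sqrt\om/(4\pi)$. The computation \eqref{test} therefore gives $q_{-W,\om}(u_\om)\le4\pi\sqrt\om$, whence
\[
\limsup_{\om\to0}\,\om^{-1/2}C_{-W}(\om)\le4 .
\]
For a lower bound at $\om=1$, let $\Gamma=e^{-|x|}/(4\pi|x|)$, so that $\|\Gamma\|=(8\pi)^{-1/2}$. The sharp Young inequality \cite{Be} in $\R^3$ gives
\[
\dpr f{\Gamma*f}\le\big(2\cdot3^{-3/4}\big)^3\|\Gamma\|\,\|f\|_{4/3}^2 .
\]
By duality, $C_0(1)\ge3^{9/4}\sqrt{8\pi}/8>7.42$. H\"older's inequality yields $C_{-W}(1)\ge C_0(1)-\|W\|>4$. As $d_{-W}=C_{-W}^2/4$, we obtain \eqref{ratio} with $\om_2=1$.

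\emph{Case (c).} Take any nonzero subcritical well, and first let $p=p_c$. Then $d_0(\om)=D\om$ for some $D>0$. Testing with $Q_1$ gives $d_{-W}(1)<D$, while $d_{-W}(\om)\ge D(\om-\|W\|_\infty)$ for large $\om$. So \eqref{ratio} holds with $\om_1=1$ and $\om_2$ large. It persists for $p$ near $p_c$ by continuity.
\end{proof}

\subsection{From non-concavity to a stable interval}
Non-concavity of $d$ does not by itself give a unique ground state. We obtain uniqueness by a small generic change of the trap.

Fix wells $G_1,G_2,\dots$ such that no nonzero radial $L^1$ function is orthogonal to all of them. Smooth approximations of the indicators of balls with rational radii will do. Choose $\bar t_j>0$ so that $\sum\bar t_jG_j$ converges in the Schwartz space and is at most $1$. Give $\mathcal T=\prod_j[0,\bar t_j]$ the product of the uniform probability measures, and put $G_\bt=\sum t_jG_j$ for $\bt\in\mathcal T$. If $V$ is a trap, then so is $V_\bt=V-G_\bt$.

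\begin{proposition}\label{gen}
Let $V$ be a trap, let $1-\sigma_0<a<b$, and let $\Lambda$ be a nonempty open interval. Suppose that, for all $\bt\in\mathcal T$ and $\mu\in\Lambda$, the minimum
\[
F(\bt,\mu)=\min_{a\le\om\le b}\big(d_{V_\bt}(\om)-\mu\om\big)
\]
is attained only in $(a,b)$. Then, for almost every $\bt$, there is an open subinterval of $(a,b)$ on which the ground state of $V_\bt$ is unique and stable.
\end{proposition}

\begin{proof}
The function $F$ is continuous and is concave in $\mu$. By \eqref{up}, it is semiconcave in each $t_j$. A semiconcave function of one variable has a second order expansion almost everywhere. By Fubini's theorem, for almost every $\bt$ there is thus a $\mu\in\Lambda$ such that, in each of the variables $\mu,t_1,t_2,\dots$ separately,
\begin{equation}\label{sec}
\liminf_{\tau\to0}\frac{F(\cdot+\tau)+F(\cdot-\tau)-2F(\cdot)}{\tau^2}>-\infty .
\end{equation}
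In particular, all partial derivatives exist at this point. Fix such a point, a minimizing frequency $\om_*$, and a ground state $\phi$ of $(V_\bt,\om_*)$.

\emph{Uniqueness.} For real $u\ne0$, let
\[
\Phi_j(u,\tau)=c_p\Big(\frac{q_{V_\bt-\tau G_j,\om_*}(u)}{\|u\|_{p+1}^2}\Big)^{\frac{p+1}{p-1}}-\mu\om_* .
\]
This function is $C^2$ near $(\phi,0)$. It satisfies $F(\bt+\tau e_j,\mu)\le\Phi_j(u,\tau)$, with equality at $(\phi,0)$. Hence $\partial_{t_j}F=-\frac12\int G_j\phi^2$ for all $j$. These numbers determine $\phi$, so the ground state at $\om_*$ is unique.

\emph{Radial non-degeneracy.} Suppose that $f$ is real and radial and $\cl_+f=0$. Then $f\perp\phi^p$. Consequently, at $\lambda=\tau=0$,
\[
\partial_\lambda^2\Phi_j(\phi+\lambda f,\tau)=\dpr{\cl_+f}f=0,\qquad
\partial_\lambda\partial_\tau\Phi_j(\phi+\lambda f,\tau)=-\int G_j\phi f .
\]
Take $\lambda=L\tau$ with $L\in\R$ fixed. The lower limit \eqref{sec} in the variable $t_j$ is then at most
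\[
\partial_\tau^2\Phi_j(\phi,0)-2L\int G_j\phi f .
\]
Since $L$ is arbitrary, $\int G_j\phi f=0$ for every $j$. Thus $f=0$.

\emph{Strict convexity.} The implicit function theorem gives a locally unique $C^1$ curve of radial solutions through $\phi$. Ground states converge to $\phi$ as $\om\to\om_*$, by compactness and uniqueness. So for $\om$ near $\om_*$ the ground state is unique and lies on this curve. In particular $d=d_{V_\bt}$ is $C^2$ near $\om_*$, with $d'(\om_*)=\mu$ and $d''(\om_*)\ge0$. If $d''(\om_*)=0$, then testing with $\om=\om_*+L\tau$ gives
\[
F(\bt,\mu+\tau)\le F(\bt,\mu)-\tau\om_*-L\tau^2+o(\tau^2)
\]
for every $L$. This contradicts \eqref{sec}. Hence $d''>0$ near $\om_*$, and Proposition \ref{stab} applies at each of these frequencies.
\end{proof}

\subsection{Proof of Theorem \ref{T1} for $n>2s$}
Take $W$ from Proposition \ref{well}. There are $0<a<c<b$ such that $d_{-W}(c)$ lies strictly below the chord over $[a,b]$. For $\mu$ in a small interval around the slope of that chord, we have
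\begin{equation}\label{dip}
d_{-W}(c)-\mu c<\min_{\om\in\{a,b\}}\big(d_{-W}(\om)-\mu\om\big),
\end{equation}
with a uniform margin. For small $\eps>0$, define the traps
\[
V_{\eps,\bt}=|x|^2-\sum_{i=1}^kW_{\eps^{2i}}-G_\bt .
\]
For $1\le m\le2k+1$, rescale with $\ell=\eps^m$:
\[
(V_{\eps,\bt})^\ell=\ell^{2s+2}|x|^2-\sum_{i=1}^kW_{\eps^{2i-m}}-(G_\bt)^\ell .
\]
As $\eps\to0$, the wells with $2i<m$ and the last term tend to zero uniformly. The wells with $2i>m$ tend to zero in $L^1$, because $\|W_r\|_1=r^{n-2s}\|W\|_1$. Lemma \ref{sum} gives \eqref{coer}. So Lemma \ref{conv} applies along any sequence $\eps\to0$, with arbitrary choices of $\bt$. The limiting potential is $0$ for odd $m$ and $-W$ for even $m$.

Consequently, the following statements hold for small $\eps$ and all $\bt\in\mathcal T$.
\begin{itemize}
\item For odd $m$, every ground state of $V_{\eps,\bt}$ with $\om\in\eps^{-2sm}[1,2]$ has a descent direction. It is unstable by Proposition \ref{inst}.
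\item For even $m$, inequality \eqref{dip} holds for the rescaled trap. By \eqref{scal}, the hypothesis of Proposition \ref{gen} holds on $\eps^{-2sm}[a,b]$.
\end{itemize}
For small $\eps$, these $2k+1$ intervals are disjoint and increase with $m$. Fix such an $\eps$, and choose $\bt$ outside the $k$ null sets given by Proposition \ref{gen}. The trap $V_{\eps,\bt}$ has the required properties. \qed

\subsection{Proof of Theorem \ref{T1} for $n=2s$}
Now every nonzero well binds a state, so we use weak wells. Here $p_c=3$. Put $p=3+\delta$, so that $\theta=1-\delta/2+O(\delta^2)$. Let $Q$ be the free ground state for $p=3$ and $\om=1$, and let $D$ be its action.

Fix a nonzero well $W^0$ and set
\[
g(\om)=\int W^0(x)\,Q^2(\om^{1/(2s)}x)\,dx .
\]
This function decreases from a finite positive limit at $0$ to zero at infinity. Hence $-\om g(\om)$ is not concave on $(0,\infty)$: it vanishes at $0$, so concavity would make $g$ non-decreasing. Fix $\lambda$ so large that $-\om(D\log\om+\lambda g(\om))$ is not concave on some interval $[a,b]\subset(0,\infty)$. For $L>1$, put
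\[
W=\lambda\sum_{i=1}^kW^0_{L^{-2i}},\qquad
f(\om)=-\om\Big(D\log\om+\lambda\sum_{i=1}^kg(L^{-4si}\om)\Big).
\]
As $L\to\infty$, modulo linear functions of $\om$, the function $L^{-2sm}f(L^{2sm}\om)$ converges to
\[
-D\om\log\om\quad(m\text{ odd}),\qquad -\om(D\log\om+\lambda g(\om))\quad(m\text{ even}),
\]
for $1\le m\le2k+1$. We can therefore fix $L$ such that $f$ is not convex on $L^{2sm}[1,2]$ for odd $m$, and is not concave on $L^{2sm}[a,b]$ for even $m$. We may also assume that these intervals are disjoint and increase with $m$.

Let $\delta\to0$, with $\om$ in a compact subset of $(0,\infty)$ containing these intervals. Consider the ground states of $(0,\om)$ and of $(-\delta W,\om)$ with power $3+\delta$. They converge in $H^s$ to $\om^{1/2}Q(\om^{1/(2s)}x)$. This follows from the uniqueness of $Q$ and the proof of Lemma \ref{conv}. That proof allows the power to vary, since $H^s\subset L^r$ for all $2\le r<\infty$. Applying \eqref{up} in both directions, we get
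\[
d_{-\delta W}(\om)=D_\delta\,\om+\frac\delta2f(\om)+o(\delta),
\]
where $D_\delta$ is the value of $d_0(1)$ for the power $3+\delta$.

For small $\delta$, the function $d_{-\delta W}$ thus inherits the above failures of convexity and concavity. By the non-degeneracy of $Q$ and the implicit function theorem, the ground states of $-\delta W$ are unique and form a $C^1$ curve on our range of $\om$. So $d_{-\delta W}$ is $C^2$. Each interval with odd $m$ therefore contains a closed subinterval on which $d_{-\delta W}''<0$. There the ground states have descent directions.

Fix such a $\delta$, so small that $2\delta\|W\|_\infty$ lies below all the frequencies considered. Put $V_{\eps,\bt}=|x|^2-\delta W_\eps-G_\bt$ and rescale with $\ell=\eps$. Lemma \ref{conv} applies with $Z_j=0$ and limiting potential $-\delta W$. Propositions \ref{inst} and \ref{gen} finish the proof exactly as before. \qed

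\section{Non-uniqueness}\label{s5}

\subsection{Two ground states with the same frequency}
We prove Theorem \ref{T3}(i). Let $n>4s$, and take a critical well $W$ with $\psi$ and $g$ as in the proof of Proposition \ref{well}. Now $\hat\psi=|\xi|^{-2s}\hat g\in L^2$, so $\psi\in H^s$. Normalize $\|\psi\|_{p+1}=1$, and put $\beta=\|A^{1/2}\psi\|^2=\int W\psi^2$. For small $\eta>0$, let $U=-(1-\eta)W$.

Write a real function $u\in H^s$ as
\[
u=\gamma\psi+v,\qquad\gamma=\beta^{-1}\int W\psi u .
\]
Then $\psi$ and $v$ are orthogonal for both $A$ and $W$. The top eigenvalue of $K_W$ is simple, and $\|u\|^2\ge\frac12\|v\|^2-\gamma^2\|\psi\|^2$. Hence there is $c>0$, independent of $\eta$ and $\om$, such that
\begin{equation}\label{split}
q_{U,\om}(u)\ge(\eta\beta-\om\|\psi\|^2)\gamma^2+c\,q_{0,\om}(v).
\end{equation}
Define $\om(z)$ by $C_0(\om(z))=z\eta\beta$, for $z\in[1/L,L]$ with $L$ to be fixed. Since $C_0(\om)$ is a multiple of a power of $\om$ with exponent in $(0,1)$, we have $\om(z)=o(\eta)$ as $\eta\to0$. Testing with $\psi$ and with the free ground state gives
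\[
C_U(\om(z))\le\eta\beta\big(\min(1,z)+o(1)\big).
\]
By Lemma \ref{conv}, the same bound holds for the trap $V=U+\tau|x|^2$, provided $\tau=\tau(\eta)>0$ is small enough. Inequality \eqref{split} also holds with $V$ in place of $U$.

Let $u\ge0$ be a minimizer for $C_V(\om(z))$ with $\|u\|_{p+1}=1$. Then $\gamma\ge0$ and
\begin{equation}\label{two}
\gamma^2+cz\|v\|_{p+1}^2\le\min(1,z)+o(1),\qquad\gamma^{p+1}+\|v\|_{p+1}^{p+1}=1+o(1).
\end{equation}
The first relation comes from \eqref{split}, which also gives $\|A^{1/2}v\|\to0$. So $v$ is bounded in $L^{p+1}$ and tends to zero in $L^{p+1}_{\rm loc}$, and this implies the second relation.

Since $2/(p+1)<1$, we can fix $\gamma_0\in(0,1)$ with
\[
\gamma_0^2\Big(1+c\,(1-\gamma_0^{p+1})^{2/(p+1)}\Big)>1 .
\]
For small $\eta$, no minimizer has $\gamma=\gamma_0$. Otherwise \eqref{two} would give $z\ge\gamma_0^2-o(1)$, and then contradict the last inequality. On the other hand, if $L$ is large, \eqref{two} shows that $\gamma<\gamma_0$ at $z=1/L$ and that $\gamma>\gamma_0$ at $z=L$.

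Consider the set of $z$ admitting a minimizer with $\gamma<\gamma_0$, and the set of $z$ admitting one with $\gamma>\gamma_0$. Both are nonempty, both are closed by compactness, and together they cover $[1/L,L]$. They must intersect, which proves (i). \qed

\subsection{Two minimizers with the same mass}
We prove Theorem \ref{T3}(ii), using the duality between action and energy from \cite{DST}. Let $p<p_c$ and let $V$ be a trap. Extend $d=d_V$ by zero to $\om\le-\sigma_0$. Testing with $\Psi$ shows that $d(\om)=o(\om+\sigma_0)$ as $\om\downarrow-\sigma_0$. Also $d(\om)\ge d_0(\om+\inf V)$ for large $\om$, so $d$ is superlinear at $+\infty$.

Thus, for each $\mu>0$, the function $d(\om)-\mu\om$ attains its minimum, and does so only at points $\om>-\sigma_0$. A ground state at such a point has mass $2\mu$, and its energy equals this minimum. By \eqref{low}, it minimizes $E$ on $\{M=2\mu\}$.

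Suppose that $d$ is not convex. Then its convex envelope contains a segment of some slope $\mu>0$ touching the graph of $d$ at both ends. The ground states at these two frequencies are different minimizers of mass $2\mu$.

It remains to find a trap with non-convex $d$. It suffices to find a subcritical well $\widetilde W$ with
\begin{equation}\label{ratio2}
\frac{d_{-\widetilde W}(\om_1)}{\om_1}>\frac{d_{-\widetilde W}(\om_2)}{\om_2}\qquad\text{for some }0<\om_1<\om_2 .
\end{equation}
Indeed, $d_{-\widetilde W}(0+)=0$, so $d_{-\widetilde W}$ is then not convex on $(0,\infty)$. By Lemma \ref{conv}, the same is true for the trap $\tau|x|^2-\widetilde W$ with small $\tau>0$.

If $n>4s$, take $\widetilde W=(1-\eta)W$ as above. By \eqref{split}, $C_U(\om(1))\ge c'\eta$. Testing with $\psi$ gives $C_U(\eta)\le(\beta+\|\psi\|^2)\eta$. Since $\om(1)=o(\eta)$, we obtain \eqref{ratio2} with $\om_1=\om(1)$ and $\om_2=\eta$.

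If $n>2s$, take any nonzero subcritical well, and first let $p=p_c$, so that $d_0(\om)=D\om$. Then $d_{-\widetilde W}(1)<D$. By \eqref{scal} and Lemma \ref{conv}, $d_{-\widetilde W}(\om)/\om\to D$ as $\om\to0$. This gives \eqref{ratio2}, which persists for $p$ near $p_c$. \qed

\appendix
\section{Existence of weak solutions}
The argument is standard; compare \cite[Section 3.3]{Caz}. Project \eqref{nls} onto the span of the first $j$ eigenfunctions of $H$. The projections are uniformly bounded on $X$ and on $X^*$. The projected equations have global solutions $u_j$, which conserve $M$ and $E$.

Use the norm $\|u\|_X^2=q_{V,1-\sigma_0}(u)$, and let $\|u(0)\|_X<R$. As long as $\|u_j(t)\|_X\le2R$, the equation bounds $\partial_tu_j$ in $X^*$. Hence $\|u_j(t)-u_j(0)\|^2\le C_Rt$. By interpolation, $\|u_j(t)-u_j(0)\|_{p+1}$ is small for small $t$, uniformly in $j$. Conservation of energy and mass then keeps $\|u_j(t)\|_X<2R$ up to a time $T(R)>0$.

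By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T(R)];L^2\cap L^{p+1})$, and weakly in $X$ at each time. The limit solves \eqref{nls} and conserves mass. It satisfies the energy inequality by lower semicontinuity.

Finally, a weak solution that is bounded in $X$ on a finite interval $[0,T)$ is Lipschitz with values in $X^*$. It therefore has a weak limit at $T$, with the same mass and with energy at most $E(u(0))$. Restarting from this limit extends the solution.

\end{document}
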